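\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Ome{\Omega} \newcommand\Del{\Delta}
\newcommand\F{\mathbb{F}} \newcommand\calE{\mathcal{E}} \newcommand\calC{\mathcal{C}}
\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\Z{\mathrm{C}}
\newcommand\Sym{\mathrm{Sym}} \newcommand\Alt{\mathrm{Alt}} \newcommand\Out{\mathrm{Out}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\AGL{\mathrm{AGL}} \newcommand\ASL{\mathrm{ASL}} \newcommand\Sp{\mathrm{Sp}}
\newcommand\GaL{\mathrm{\Gamma L}} \newcommand\AGaL{\mathrm{A\Gamma L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost all finite groups are B-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all finite groups are B-groups, which gives an asymptotic solution of the problem of Burnside and Wielandt on regular subgroups of primitive permutation groups. In fact, for almost every group $P$ of order $p^n$, every finite group with Sylow subgroup $P$ is a B-group. The proof involves a stability version of the Higman--Sims enumeration of $p$-groups.
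\end{abstract}

\maketitle

\section{Introduction}

A finite group $R$ is called a {\it B-group} if every primitive permutation group with a regular subgroup isomorphic to $R$ is $2$-transitive. Wielandt named these groups after Burnside, whose work on cyclic groups began the study of the following problem. Its history can be found in \cite[Section~25]{Wielandt} and in the introduction of \cite{LPS}.

\vskip0.1in
\noindent{\bf Problem A.} Given a finite group $R$, describe the primitive permutation groups that contain $R$ as a regular subgroup. In particular, decide whether $R$ is a B-group.
\vskip0.1in

The classical B-groups are the cyclic groups of composite order (Burnside and Schur), the abelian groups of composite order with a nontrivial cyclic Sylow subgroup and the dihedral groups (Wielandt), and the dicyclic groups (Scott); see \cite[Section~25]{Wielandt}. The classification of finite simple groups has led to descriptions of the primitive groups with a regular subgroup that is abelian (Li \cite{Li}), metacyclic (Li, Pan and Xia \cite{LPX}) or nilpotent (Burness and Li \cite{BL}), and of all regular subgroups of almost simple primitive groups (Liebeck, Praeger and Saxl \cite{LPS}). Cameron, Neumann and Teague \cite{CNT} showed that for almost all integers $N$ the only primitive groups of degree $N$ are $\A_N$ and $\Sy_N$, so that every group of such an order is a B-group.

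These results leave open which $p$-groups are B-groups, because they do not determine the regular subgroups of primitive groups of affine or product action type. That question has been answered only for special families, most recently for the groups of order $p^4$ (Herbig \cite{Herbig}). Yet it is at prime power orders that groups are most numerous. By the theorem of Higman \cite{Higman} and Sims \cite{Sims} there are $p^{(2/27+o(1))n^3}$ groups of order $p^n$, and we refer to \cite{LQ} for recent work on the dominance of $2$-groups among all finite groups.

The aim of this paper is to settle Problem A for almost all groups $R$. It turns out that a single Sylow subgroup of $R$ is enough to force the answer. Throughout, groups are counted up to isomorphism.

\begin{theorem}\label{Main}
There are absolute constants $\varepsilon>0$ and $n_0$ such that, for each prime $p$ and each $n\geqslant n_0$, there is a set $\calE(p,n)$ of at most $p^{(2/27-\varepsilon)n^3}$ groups of order $p^n$ with the following property. Let $G\leqslant\Sym(\Ome)$ be a finite primitive group with a regular subgroup $R$ whose Sylow $p$-subgroups have order $p^n$ and are not in $\calE(p,n)$. Then one of the following holds.
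\begin{itemize}
\item[(a)] $G=\Alt(\Ome)$ or $\Sym(\Ome)$.
\item[(b)] $R$ is a $p$-group and $\ASL_d(q)\leqslant G\leqslant\AGaL_d(q)$, where $q^d=p^n$ and $q\leqslant p^7$.
\end{itemize}
In particular, $R$ is a B-group.
\end{theorem}

\begin{theorem}\label{AlmostAll}
There is an absolute constant $c>0$ such that the following hold for all sufficiently large $n$ and $x$, and for every prime $p$.
\begin{itemize}
\item[(a)] Among the groups of order $p^n$, the proportion that are not B-groups is at most $p^{-cn^3}$.
\item[(b)] Among the groups of order at most $x$, the proportion that are not B-groups is at most $2^{-c(\log_2x)^3}$.
\item[(c)] If $n$ is even, then at least $p^{n^3/18-O(n^2)}$ groups of order $p^n$ are not B-groups.
\end{itemize}
\end{theorem}

Part (c) shows that the exponents in (a) and (b) cannot be improved in order of magnitude. Both theorems are asymptotic, and we have not tried to optimize the constants.

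A group is a B-group exactly when its only vertex-primitive Cayley digraphs are the complete and the edgeless ones. So Theorem~\ref{AlmostAll} also says that almost no finite group has a nontrivial vertex-primitive Cayley graph or digraph.

The first step of the proof, carried out in Section~3, is to show that in almost every $p$-group all large subgroups have nearly the same commutator subgroup. We then go through the O'Nan--Scott types. Section~4 treats the almost simple and diagonal types, and Section~5 the product action type. Section~6 deals with affine groups, where the main difficulty comes from groups preserving a form. The two theorems are proved in Section~7. The classification of finite simple groups is used in Sections~4 and~6.

\section{Preliminaries}

In this section, we fix notation and collect the general results we need. All groups are finite and $p$ is a prime. We write $X'$ for the commutator subgroup of a group $X$, $\Phi(X)$ for its Frattini subgroup, and $|X|_p$ for the $p$-part of its order. The constants implied by the $O$-notation, and the meaning of ``$n$ is sufficiently large'', never depend on $p$.

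We shall often use the following fact. If $Q$ is a normal subgroup of index $e$ in $\langle Q,y\rangle$, then this group is determined by $Q$, $e$, the element $y^e$, and the conjugates $x^y$ for $x$ in a generating set of $Q$. Part (b) of the next lemma is a bound of the kind given by McIver and Neumann \cite{MN}.

\begin{lemma}\label{Count}
Let $m,n,d$ be positive integers.
\begin{itemize}
\item[(a)] A group of order $p^m$ has at most $p^{mn}$ subgroups of order at most $p^n$.
\item[(b)] At most $p^{(d+1)n^2/2}$ groups of order $p^n$ can be generated by $d$ elements.
\item[(c)] For a given group $Q$, at most $p^{O(n^2)}$ $p$-groups of order at most $p^n$ have a normal subgroup isomorphic to $Q$ with cyclic quotient.
\end{itemize}
\end{lemma}

\begin{proof}
A $p$-group of order at most $p^n$ is generated by $n$ elements. This gives (a) and, with the fact above, (c).

For (b), put $h^i(X)=\dim H^i(X,\F_p)$. If $X$ is a central extension of $\Z_p$ with quotient $Q$, then the Lyndon--Hochschild--Serre spectral sequence gives $h^2(X)\leqslant h^2(Q)+h^1(Q)+1$. Hence $h^2(Q)\leqslant(d+1)i$ for every $d$-generator group $Q$ of order $p^i$. Each $d$-generator group of order $p^{i+1}$ is a central extension with such a quotient $Q$, and each $Q$ gives at most $p^{h^2(Q)}$ groups. Now multiply over $i<n$.
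\end{proof}

\begin{theorem}\label{Enumeration}
\emph{(Higman \cite{Higman}, Pyber \cite{Pyber}; see also \cite{BNV})}
\begin{itemize}
\item[(a)] The number of groups of order $p^n$ is at least $p^{2n^2(n-6)/27}$ and at most $p^{n^3/6}$.
\item[(b)] The number of groups of order $N$ whose Sylow subgroups have prescribed isomorphism types is at most $N^{O(\log N)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{IP}
\emph{(Isaacs and Passman, see \cite[Theorem 12.26]{Isaacs})} If every irreducible complex character of a $p$-group has degree at most $b$, then the group has an abelian subgroup of index at most $b^4$.
\end{theorem}

By the O'Nan--Scott theorem (see \cite[Chapter~4]{Cameron}), a primitive group $G\leqslant\Sym(\Ome)$ is of at least one of the following types.
\begin{itemize}
\item {\it Almost simple}.
\item {\it Diagonal}: $G\leqslant T^k.(\Out(T)\times\Sy_k)$ and $|\Ome|=|T|^{k-1}$, where $T$ is nonabelian simple and $k\geqslant2$.
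\item {\it Product action}: $\Ome=\Del^k$ and $G\leqslant\Sym(\Del)\wr\Sy_k$, where $k\geqslant2$.
\item {\it Affine}: $\Ome$ is a vector space $V$ over a prime field and $G=V{:}H$, where $H\leqslant\GL(V)$ is irreducible.
\end{itemize}
Here the product action type is meant in the wide sense, and includes the twisted wreath and compound types.

In Sections 4--6, $G\leqslant\Sym(\Ome)$ is primitive, $R$ is a regular subgroup of $G$, and $P$ is a Sylow $p$-subgroup of $R$ of order $p^n$, with $n$ sufficiently large. When we count the possibilities for $P$, the numbers $p$ and $n$ are fixed while $G$ and $R$ vary.

\section{Typical $p$-groups}

Call a group $P$ of order $p^n$ {\it typical} if $|P'|\geqslant p^{n/4}$ and
\[
|P':D'|\leqslant p^{n/50}\quad\text{for every subgroup $D$ with }|D|\geqslant p^{2n/5}.
\]
The goal of this section is the following result.

\begin{theorem}\label{Typical}
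There is an absolute constant $\varepsilon_1>0$ such that, for $n$ sufficiently large, at most $p^{(2/27-\varepsilon_1)n^3}$ groups of order $p^n$ are not typical.
\end{theorem}

The idea of controlling the commutators of a $p$-group by a subgroup with few generators is due to Sims \cite{Sims}. We need a form of his count that shows what happens near the maximum, and we prove it from scratch. The constant $2/27$ enters through the identity
\begin{equation}\label{Cubic}
\tfrac12\kappa(1-\kappa)^2=\tfrac2{27}-\tfrac12\left(\kappa-\tfrac13\right)^2\left(\tfrac43-\kappa\right).
\end{equation}

\begin{lemma}\label{FewGenerators}
Fix $0<\sigma\leqslant1/100$, and let $n$ be sufficiently large in terms of $\sigma$. Then, with at most $p^{(2/27-\sigma^2/11)n^3}$ exceptions, every group $P$ of order $p^n$ has a subgroup that contains $\Phi(P)$ and is generated by at most $3\sigma n$ elements.
\end{lemma}

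\begin{proof}
Let $P$ be an exception, and put $t=\lceil n^{1/2}\rceil$ and $m=\lfloor\sigma n\rfloor$. We construct two subgroups $H\leqslant L$ of $P$ and use them to give a short description of $P$.

Start from the trivial subgroup. As long as some set of at most $2t$ elements multiplies the order of the current subgroup by more than $p^{n^{3/4}}$, adjoin that set. This stops after at most $n^{1/4}$ steps with a subgroup $H=\langle X\rangle$ such that $|X|=O(n^{3/4})$ and
\begin{equation}\label{Saturated}
|\langle H,Y\rangle:H|\leqslant p^{n^{3/4}}\quad\text{whenever }|Y|\leqslant2t.
\end{equation}
Write $|H|=p^h$ and $r=n-h$.

If a subgroup $S$ does not contain $\Phi(P)$, then there is a set $Y$ with $|Y|\leqslant2$ and $|\langle S,Y\rangle:S|\geqslant p^{|Y|+1}$. Indeed, otherwise $S$ has index at most $p$ in each $\langle S,y\rangle$, so $S$ is normal and $P/S$ has exponent dividing $p$. Moreover, any two elements of $P/S$ generate a group of order at most $p^2$ and so commute. This gives $\Phi(P)\leqslant S$.

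Starting from $H$, adjoin such a set $Y$ in each of $m$ successive steps. This is possible since $|X|+2m\leqslant3\sigma n$ and $P$ is an exception. We obtain $L=\langle H,Z\rangle$ with
\[
|Z|\leqslant2m,\qquad|L:H|=p^\ell,\qquad\ell\geqslant|Z|+m.
\]
If $|P:L|\leqslant p^m$, then $P$ is generated by at most $4\sigma n$ elements, and Lemma~\ref{Count}(b) leaves at most $p^{n^3/40}$ possibilities for $P$. So assume that $r-\ell>m$.

Choose a chain $H=P_0<P_1<\dots<P_r=P$ with all indices equal to $p$ and with $P_\ell=L$, and choose $y_i\in P_i\setminus P_{i-1}$. Put
\[
Z_i=\begin{cases}\{y_1,\dots,y_{i-1}\}&\text{if }i\leqslant\ell,\\ Z\cup\{y_{\ell+1},\dots,y_{i-1}\}&\text{if }i>\ell.\end{cases}
\]
Then $P_{i-1}=\langle X,Z_i\rangle$, and $|Z_i|\leqslant i-1-m$ for $i>\ell$. Hence
\begin{equation}\label{Entries}
\sum_{i=1}^r|Z_i|\leqslant\binom r2-m^2.
\end{equation}
Every element of $P$ is uniquely of the form $y_r^{e_r}\cdots y_1^{e_1}u$ with $0\leqslant e_i<p$ and $u\in H$. Call $(e_r,\dots,e_1,u)$ its {\it address}, and fix an ordering of the $p^n$ addresses.

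List the elements of $Z$ followed by $y_1,\dots,y_r$, and cut the list into consecutive blocks of length $t$, the last possibly shorter. There are $O(n)$ pairs of blocks. For blocks $I$ and $J$, not necessarily distinct, let $L_{IJ}=\langle H,I,J\rangle$. Form a set $W_{IJ}$ by taking one element from each nonempty set $L_{IJ}\cap(P_i\setminus P_{i-1})$. By \eqref{Saturated} we have $|L_{IJ}|\leqslant p^{h+n^{3/4}}$ and $|W_{IJ}|\leqslant n^{3/4}$. Also
\begin{equation}\label{Intersect}
L_{IJ}\cap P_i=\langle H,W_{IJ}\cap P_i\rangle\quad\text{for all }i.
\end{equation}
Now record the following data.
\begin{itemize}
\item[(i)] The numbers $h$ and $\ell$, the group $H$, and its subset $X$.
\item[(ii)] The addresses of the elements of $Z$ and of every $W_{IJ}$.
\item[(iii)] The addresses of $y_i^p$ and $x^{y_i}$, for $1\leqslant i\leqslant r$ and $x\in X$.
\item[(iv)] For each $i$ and each $z\in Z_i$, the position of $z^{y_i}$ in the ordered set $L_{IJ}\cap P_{i-1}$, where $I$ is the block of $y_i$ and $J$ is the block of $z$.
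\end{itemize}
These data determine $P$. For suppose that the multiplication of addresses is known in $P_{i-1}$. Then (ii) and \eqref{Intersect} give the subgroups $L_{IJ}\cap P_{i-1}$. So (iii) and (iv) give $y_i^p$ and the action of $y_i$ on a generating set of $P_{i-1}$, and these determine the multiplication in $P_i$.

There are $p^{O(n^{11/4})}$ choices for each of (i), (ii) and (iii), where for (i) we use Lemma~\ref{Count}(b). Each entry in (iv) has at most $p^{h+n^{3/4}}$ values. By \eqref{Entries}, the number of possibilities for $P$ with a given $h$ is therefore at most $p^E$, where
\[
E=\tfrac12h(n-h)^2-hm^2+O(n^{11/4}).
\]
If $h<n/10$, then the first term is at most $n^3/20$. If $h\geqslant n/10$, then \eqref{Cubic} gives $E\leqslant(2/27-\sigma^2/10)n^3+O(n^{11/4})$. The lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Typical}:}
Put $\delta=1/50$ and $\sigma=\delta^3/20$. By Lemma~\ref{FewGenerators}, we need only count groups $P$ with a subgroup $K=\langle X\rangle\geqslant\Phi(P)$ such that $|X|\leqslant3\sigma n$. Then $K$ is normal and $P/K$ is elementary abelian. Write $|K|=p^k$ and $r=n-k$, and let $y_1,\dots,y_r$ map to a basis of $P/K$.

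The group $P$ is determined by $K$, $X$, the elements $y_i^p$ and $x^{y_i}$ of $K$ for $x\in X$, and the commutators $[y_j,y_i]\in K$ for $j<i$. By Lemma~\ref{Count}(b), there are at most $p^{5\sigma n^3}$ choices for everything except the commutators. There are at most $p^{k\binom r2}$ choices for the commutators.

\textbf{Case 1.} $|k-n/3|>\delta n$. By \eqref{Cubic} we have $k\binom r2\leqslant(2/27-\delta^2/6)n^3$.

\textbf{Case 2.} $|k-n/3|\leqslant\delta n$, and some subgroup $D$ with $|D|\geqslant p^{2n/5}$ satisfies $|K:D'|>p^{\delta n}$. Here $|DK:K|\geqslant p^{(1/15-\delta)n}\geqslant p^{\delta n}$, so we may take $y_1,\dots,y_u\in D$, where $u=\lceil\delta n\rceil$. There are at most $p^{n^2}$ choices for the subgroup $D'$ of $K$. Once it is chosen, each commutator $[y_j,y_i]$ with $j<i\leqslant u$ has fewer than $p^{k-\delta n}$ possible values. Hence the commutators can be chosen in at most $p^E$ ways, where
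\[
E=k\binom r2-\delta n\binom u2+n^2\leqslant\left(\frac2{27}-\frac{\delta^3}2\right)n^3+O(n^2).
\]

As $5\sigma=\delta^3/4$ and $\delta^2/6>\delta^3/2$, the two cases together account for at most $p^{(2/27-\delta^3/4)n^3+O(n^2)}$ groups. If neither case occurs, then every subgroup $D$ with $|D|\geqslant p^{2n/5}$ satisfies $|P':D'|\leqslant|K:D'|\leqslant p^{\delta n}$. Moreover, taking $D=P$ gives $|P'|\geqslant p^{k-\delta n}\geqslant p^{n/4}$. So $P$ is typical.
\qed

\section{Almost simple and diagonal types}

In this section, we show that these two types give very few groups $P$.

\begin{theorem}\label{AS}
If $G$ is almost simple and does not contain $\Alt(\Ome)$, then there are at most $p^{O(n^2)}$ possibilities for $P$.
\end{theorem}

\begin{proof}
Since $|\Ome|\geqslant2^n$ is large, \cite[Theorem~1.1 and Corollary~1.2]{LPS} show that $R$ is metacyclic, or is a subgroup of some $\AGaL_1(q)$, or is isomorphic to $\A_m$, $\Sy_m$ or $\A_m\times\Z_2$ for some $m$. In the first two cases, $P$ is obtained from an elementary abelian group (possibly trivial) by two cyclic extensions, and Lemma~\ref{Count}(c) applies. In the last case, $|R|_p=p^n$ forces $m<p(n+2)$.
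\end{proof}

\begin{lemma}\label{SylowSimple}
For $m\geqslant1$, at most $p^{O(m^2)}$ groups of order $p^m$ occur as Sylow subgroups of nonabelian simple groups.
\end{lemma}

\begin{proof}
Let $T$ be nonabelian simple with a Sylow subgroup $Q$ of order $p^m$. There are finitely many sporadic groups. If $T=\A_d$, then $d<p(m+2)$. If $T$ is of Lie type in characteristic $p$, then its rank and the degree of its field over $\F_p$ are $O(m)$. So assume that $T$ is of Lie type in characteristic different from $p$.

If $T$ is exceptional, or classical of dimension at most $12$, then $Q$ is a quotient of a $p$-subgroup of $\GL_{248}(F)$, where $F$ is algebraically closed of characteristic different from $p$. Such a subgroup is monomial, and so has a bounded number of generators. Thus Lemma~\ref{Count}(b) applies.

Finally, let $T$ be classical with natural module $\F_q^d$, where $d>12$. Then $Q$ is a section of a Sylow $p$-subgroup $S$ of $\GL_d(q)$. Let $e$ be the order of $q$ modulo $p$ if $p$ is odd, and let $e=2$ if $p=2$. Let $p^a$ be the $p$-part of $q^e-1$, and let $w=\lfloor d/e\rfloor$. The order formula for $\GL_d(q)$ gives $|S|=p^{O(aw)}$. The order formula for $T$ gives $m\geqslant a$, since $p$ divides $|T|$, and also $m\geqslant c_1aw$ for large $w$, where $c_1>0$ is absolute. Hence $|S|=p^{O(m)}$.

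By \cite{Weir,CF}, $S$ is a Sylow $p$-subgroup of $C\wr\Sy_v$ for some $v$ and some cyclic or semidihedral $p$-group $C$, or the direct product of such a group with $\Z_2$. So there are $O(m^2)$ possibilities for $S$. By Lemma~\ref{Count}(a), each has at most $p^{O(m^2)}$ sections.
\end{proof}

\begin{theorem}\label{Diagonal}
If $G$ is of diagonal type, then there are at most $p^{O(n^2)}$ possibilities for $P$.
\end{theorem}

\begin{proof}
We have $G\leqslant(T\wr\Sy_k).\Out(T)$. Let $Q$ be a Sylow $p$-subgroup of $T$. Then $|Q|^{k-1}=p^n$, so $k\leqslant n+1$ and $|Q|^k\leqslant p^{2n}$. The group $P_0=P\cap(T\wr\Sy_k)$ embeds in a Sylow $p$-subgroup of $Q\wr\Sy_k$, which has order at most $p^{3n+1}$. By Lemmas~\ref{SylowSimple} and~\ref{Count}(a), there are at most $p^{O(n^2)}$ possibilities for $P_0$. Now $P/P_0$ embeds in $\Out(T)$, which has a subnormal series with at most five factors, all cyclic. So Lemma~\ref{Count}(c) completes the proof.
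\end{proof}

\section{Product action type}

In this section, we use the fact that a bounded number of large subgroups of a typical group cannot intersect trivially.

\begin{lemma}\label{Coordinates}
Let $P$ be a regular permutation group of order $p^n$ on $\Del^k$, where $k\geqslant2$. If some subgroup $P_0$ of index at most $p^{n/10}$ in $P$ lies in $\Sym(\Del)^k$, then $P$ is not typical.
\end{lemma}

\begin{proof}
Write $\{1,\dots,k\}$ as a union of three sets $I_1,I_2,I_3$, each of size at most $k/2$, and fix $\omega\in\Del^k$. Let $A_i$ be the subgroup of $P_0$ fixing the coordinates of $\omega$ indexed by $I_i$. Then $|P_0:A_i|\leqslant|\Del|^{k/2}=p^{n/2}$, so $|A_i|\geqslant p^{2n/5}$. Since $P$ is regular, $A_1\cap A_2\cap A_3=1$. If $P$ were typical, we would have
\[
p^{n/4}\leqslant|P'|\leqslant|P':A_1'|\,|P':A_2'|\,|P':A_3'|\leqslant p^{3n/50},
\]
which is false.
\end{proof}

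\begin{theorem}\label{PA}
If $G$ is of product action type, then there are at most $p^{O(n^2)}$ typical possibilities for $P$.
\end{theorem}

\begin{proof}
Let $G\leqslant\Sym(\Del)\wr\Sy_k$, and let $p^a$ be the $p$-part of $|\Del|$, so that $n=ak$. After conjugating in the wreath product, we may assume that $P\leqslant Q\wr S$, where $Q$ and $S$ are Sylow $p$-subgroups of $\Sym(\Del)$ and $\Sy_k$. The group $Q$ has an orbit $\Del_0$ of length $p^a$. Then $P$ preserves the set $\Del_0^k$, which has size $p^n$. As $P$ is semiregular, it acts faithfully and regularly on $\Del_0^k$.

The intersection of $P$ with the base group has index at most $|S|\leqslant p^{n/(a(p-1))}$ in $P$. If $P$ is typical, then Lemma~\ref{Coordinates} gives $a(p-1)<10$, and hence $p^a\leqslant2^9$. So $P$ embeds in a Sylow $p$-subgroup of one of a bounded number of groups $\Sy_{p^a}\wr\Sy_{n/a}$. These Sylow subgroups have order $p^{O(n)}$, and the result follows from Lemma~\ref{Count}(a).
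\end{proof}

\section{Affine type}

In this section, $G$ is affine. Then $R=P$ and $\Ome=V=\F_p^n$.

For a group preserving a form, counting the subgroups of a Sylow subgroup of $G$ is not enough, and we need a structural obstruction. The next lemma is modelled on the known fact that an isotropic ideal of a symplectic Lie algebra is abelian. The subgroup we obtain need not be normal, and character degrees allow us to get round this.

\begin{lemma}\label{Form}
Let $P\leqslant\AGL(V)$ be regular on $V=\F_p^n$, where $n\geqslant50$. Suppose that the linear parts of the elements of $P$ preserve a nondegenerate symmetric or alternating bilinear form $\beta$. Then $P$ is not typical.
\end{lemma}

\begin{proof}
Let $\overline P\leqslant\GL(V)$ be the group of linear parts, and let $U$ be a maximal $\overline P$-invariant totally isotropic subspace. Suppose that $\dim(U^\perp/U)\geqslant3$. By the Chevalley--Warning theorem, the number of $v\in U^\perp/U$ with $\beta(v,v)=0$ is then divisible by $p$. So the $p$-group $\overline P$ fixes a nonzero such $v$, contrary to the maximality of $U$. Hence $\dim U\geqslant n/2-1$.

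The group $P$ permutes the cosets of $U$ transitively. Let $A$ be the stabilizer of the coset $U$. Then $A$ is regular on $U$, so $|A|\geqslant p^{n/2-1}$. Suppose that $P$ is typical. The subgroup $AP'$ is normal in $P$, so all its orbits on $V/U$ have length
\[
|AP':A|=|P':P'\cap A|\leqslant|P':A'|\leqslant p^{n/50}.
\]
Thus the orbits of $A$ on $V/U$ have length at most $p^{n/50}$. As $A$ fixes the zero coset, it acts on $V/U$ through its linear parts. The form $\beta$ identifies the dual $A$-module $U^*$ with the quotient $V/U^\perp$ of $V/U$. Therefore the orbits of $A$ on $U^*$ also have length at most $p^{n/50}$.

The space of complex functions on $U$ affords the regular representation of $A$. It has a basis consisting of the functions $\chi_f(u)=\zeta^{f(u)}$ with $f\in U^*$, where $\zeta$ is a primitive $p$th root of unity. If $a\in A$ acts on $U$ as $u\mapsto\lambda(u)+t$, then
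\[
\chi_f\circ a=\zeta^{f(t)}\chi_{f\circ\lambda}.
\]
So each orbit of $A$ on $U^*$ spans a subrepresentation, and the regular representation is the direct sum of these. It follows that every irreducible character of $A$ has degree at most $p^{n/50}$.

By Theorem~\ref{IP}, $A$ has an abelian subgroup $D$ with
\[
|D|\geqslant p^{n/2-1-4n/50}\geqslant p^{2n/5}.
\]
Since $P$ is typical, this gives $p^{n/4}\leqslant|P'|=|P':D'|\leqslant p^{n/50}$, a contradiction.
\end{proof}

\begin{theorem}\label{HA}
If $G$ is affine and does not satisfy part \emph{(b)} of \emph{Theorem~\ref{Main}}, then there are at most $p^{n^3/16+O(n^2)}$ typical possibilities for $P$.
\end{theorem}

\begin{proof}
Write $G=V{:}H$, and let $\overline P\leqslant H$ be the group of linear parts of $P$. Choose $q=p^b$ as large as possible such that $H\leqslant\GaL_d(q)$, where $n=bd$. If $b\geqslant8$, then a Sylow $p$-subgroup of $\AGaL_d(q)$ has order at most $bq^{d(d+1)/2}\leqslant p^{n^2/16+O(n)}$, and Lemma~\ref{Count}(a) gives the required bound.

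So assume that $b\leqslant7$. Then $d$ is large, and $H$ does not contain $\SL_d(q)$ by hypothesis. Let $Z$ be the group of $\F_q$-scalars. As $\SL_d(q)$ is perfect, it is not contained in $HZ$ either. Let $M$ be a maximal subgroup of $HZ\,\SL_d(q)$ containing $HZ$. Then $M/Z$ is a core-free maximal subgroup of an almost simple group with socle $\PSL_d(q)$.

By Aschbacher's theorem \cite{Aschbacher}, in the form of \cite[Theorem~1.2.1]{KL}, $M$ belongs to one of the classes $\calC_1,\dots,\calC_8$ or $\mathcal S$. The irreducibility of $H$ excludes $\calC_1$, and the choice of $q$ excludes $\calC_3$.

\textbf{Case 1.} $M\in\calC_2$. Then $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k\geqslant2$ and all $V_i$ of the same dimension. So $G\leqslant\Sym(V_1)\wr\Sy_k$, and Theorem~\ref{PA} applies.

\textbf{Case 2.} $M\in\calC_5$, or $M\in\calC_4$ with a tensor factor of dimension $2$. In the former case, $\overline P\cap\GL_d(q)$ lies in $\GL_d(q_0)$ for a proper subfield $\F_{q_0}$. It therefore fixes each summand of $V=\bigoplus_i\xi_i\F_{q_0}^d$, where the $\xi_i$ form a basis of $\F_q$ over $\F_{q_0}$. In the latter case $V=\F_q^2\otimes W$, and a subgroup of index at most $bq$ in $\overline P$ lies in $1\otimes\GL(W)$. This subgroup fixes each summand of $V=W\oplus W$.

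In both cases a subgroup of index at most $7p^7\leqslant p^{n/10}$ in $P$ acts coordinatewise on a product of at least two sets of equal size. By Lemma~\ref{Coordinates}, $P$ is not typical.

\textbf{Case 3.} $M\in\calC_8$. Then $M$ preserves a nondegenerate alternating, symmetric or Hermitian form $\beta_0$ over $\F_q$, up to scalars and field automorphisms. Let $F=\F_{\sqrt q}$ in the Hermitian case and $F=\F_q$ otherwise. The $\F_p$-bilinear forms $\mathrm{Tr}_{\F_q/\F_p}(\xi\beta_0)$ with $\xi\in F^\times$ are distinct and nondegenerate, and each is alternating or symmetric. They are permuted by $M$, and their number is coprime to $p$. So $\overline P$ fixes one of them, and $P$ is not typical by Lemma~\ref{Form}.

\textbf{Case 4.} None of the above occurs. We claim that
\begin{equation}\label{Small}
|M|_p\leqslant p^{n^2/18+O(n)}.
\end{equation}
If $M\in\calC_4$, then the smaller tensor factor has dimension $a$ with $3\leqslant a\leqslant\sqrt d$, and $|M|_p\leqslant bq^{(a^2+d^2/a^2)/2}$. If $M\in\calC_6$, then $d=s^m$ for a prime $s$ and $|M|\leqslant bqd^2|\Sp_{2m}(s)|$. If $M\in\calC_7$, then $d=a^t$ with $a,t\geqslant2$ and $|M|\leqslant bq^{ta^2}t!$, where $ta^2\leqslant2d$. If $M\in\mathcal S$, then by Liebeck's theorem \cite[Theorem~4.1]{Liebeck} either $|M/Z|<q^{3d}$ or $M/Z$ is alternating or symmetric of degree at most $d+2$. In each case \eqref{Small} holds.

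A maximal subgroup of an almost simple group is generated by six elements \cite{BLS}. Hence $M$ is a $7$-generator subgroup of $\GL_n(p)$, and there are at most $p^{7n^2}$ choices for it. For each choice, $P$ embeds in a Sylow $p$-subgroup of $V{:}M$. By \eqref{Small} and Lemma~\ref{Count}(a), this case gives at most $p^{n^3/18+O(n^2)}$ possibilities for $P$.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{AlmostAll}}

We now put the preceding sections together.

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{Main}:}
Let $\calE(p,n)$ consist of the groups of order $p^n$ that are not typical, together with the groups counted in Theorems~\ref{AS}, \ref{Diagonal}, \ref{PA} and~\ref{HA}. By these theorems and Theorem~\ref{Typical},
\[
|\calE(p,n)|\leqslant p^{(2/27-\varepsilon_1)n^3}+p^{n^3/16+O(n^2)}.
\]
Since $1/16<2/27$, this is at most $p^{(2/27-\varepsilon)n^3}$ for suitable $\varepsilon>0$ and all $n\geqslant n_0$. If a Sylow $p$-subgroup of $R$ has order $p^n$ and is not in $\calE(p,n)$, then the O'Nan--Scott theorem leaves only (a) and (b). In (b) we have $d\geqslant n/7\geqslant2$. So $G$ is $2$-transitive in both cases.
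\qed

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{AlmostAll}:}
Part (a) follows from Theorem~\ref{Main} and the lower bound in Theorem~\ref{Enumeration}(a).

For part (b), we may assume that $\varepsilon\leqslant2/27-1/15$. Put $L=\log_2x$, and consider the groups of a given order
\[
N=2^n\prod_{p\text{ odd}}p^{n_p}\leqslant x
\]
that are not B-groups. By Theorem~\ref{Main}, there are at most $2^{(2/27-\varepsilon)n^3+O(1)}$ choices for the Sylow $2$-subgroup. We have $\sum n_p\log_2p\leqslant L-n$, and so $n_p\leqslant(L-n)/\log_23$ for each odd $p$. Since $6(\log_23)^2>15$, Theorem~\ref{Enumeration}(a) bounds the number of choices for the other Sylow subgroups by
\[
\prod_{p\text{ odd}}p^{n_p^3/6}\leqslant2^{(L-n)^3/15}\leqslant2^{(2/27-\varepsilon)(L-n)^3}.
\]
Now apply Theorem~\ref{Enumeration}(b), use $n^3+(L-n)^3\leqslant L^3$, and sum over $N\leqslant x$. This shows that at most $2^{(2/27-\varepsilon)L^3+O(L^2)}$ groups of order at most $x$ are not B-groups. On the other hand, there are at least $2^{2L^3/27-O(L^2)}$ groups of order $2^{\lfloor L\rfloor}$. This proves (b).

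For part (c), we adapt Higman's construction \cite{Higman}. Let $X$ and $W$ be vector spaces over $\F_p$ whose dimensions add up to $n$, and fix an ordered basis $(e_i)$ of $X$. For a bilinear map $\beta:X\times X\to W$ with $\beta(e_i,e_j)=0$ for $i\geqslant j$, let $P_\beta$ be the group on $X\times W$ with multiplication
\begin{equation}\label{Product}
(x,w)(x',w')=(x+x',\,w+w'+\beta(x,x')).
\end{equation}
For $i<j$, the commutator of $(e_i,0)$ and $(e_j,0)$ is $(0,\beta(e_i,e_j))$. Thus $\beta$ can be recovered from the abstract group $P_\beta$ and the $n$ elements corresponding to fixed bases of $X$ and $W$. So each isomorphism type arises from at most $p^{n^2}$ maps $\beta$.

Let $n$ be even, $k=\lfloor n/6\rfloor$ and $r=n/2-k$. Take $X=X_1\oplus X_2$ and $W=W_1\oplus W_2$, where each $X_i$ is spanned by $r$ of the basis vectors and each $W_i$ has dimension $k$. Require that $\beta(X_i,X_i)\subseteq W_i$ for $i=1,2$. The number of such maps is $p^E$ with
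\[
E=2k\binom r2+2kr^2=\frac{n^3}{18}-O(n^2).
\]
The subgroups $A_i=X_i\times W_i$ have order $p^{n/2}$ and intersect trivially, so $P_\beta$ is regular on the product of their coset spaces. Hence $P_\beta$ is a regular subgroup of $\Sy_{p^{n/2}}\wr\Sy_2$ in product action, which is primitive but not $2$-transitive. This proves (c).
\qed

\begin{remark}
\emph{Part (b) of Theorem~\ref{Main} cannot be omitted. The right multiplications in \eqref{Product} are affine maps of $X\oplus W$, so every $P_\beta$ is a regular subgroup of $\AGL_n(p)$. Taking $\dim W=\lfloor n/3\rfloor$ gives $p^{2n^3/27-O(n^2)}$ such groups, far more than $\calE(p,n)$ can contain.}
\end{remark}

\end{document}
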